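# Two-User MISO Interference Channels with Rate Splitting: Optimality of Two Beams and the Capacity Region

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the two-user Gaussian interference channel with multi-antenna transmitters and single-antenna receivers, beamforming is known to be optimal if the inputs are Gaussian and interference is treated as noise. This paper removes both restrictions. Let $a_i$ be the ratio of interference power to signal power produced by the matched-filter beam of transmitter $i$. It is shown that, if $a_1a_2\ge1$, the capacity region above an explicit sum rate is exactly the Han-Kobayashi region with one private beam and one common beam per transmitter. This determines the sum-rate capacity above an explicit signal-to-noise ratio (SNR). For arbitrary non-collinear channel vectors, two beams achieve the entire capacity region within a gap of order $1/\mathrm{SNR}$. A necessary and sufficient condition follows for a single beam to be asymptotically sum-rate optimal.

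## I. Introduction

The capacity region of the Gaussian interference channel (IC) is unknown in general. For scalar channels it is known under strong interference [1], [2], and the sum-rate capacity is known under noisy interference [3]–[5]. The Han-Kobayashi (HK) scheme [1], [6] splits each message into a private part and a common part. It is within one bit of capacity for scalar Gaussian ICs [7] and within a constant gap for multi-antenna ICs [8], [9]. For some discrete ICs it is strictly suboptimal [10].

For the multiple-input single-output (MISO) IC, Shang, Chen and Poor [11] proved that beamforming achieves the largest rate region with Gaussian inputs and single-user detection (SUD). Exact capacity results for MISO ICs concern two extremes. Under noisy interference, SUD achieves the sum-rate capacity [12], [13]. Under very strong or generally strong interference, decoding the whole interfering signal is optimal [12], [14], [15].

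The scalar strong-interference theorem extends to multi-antenna receivers [16], but not to MISO ICs. A transmitter with linearly independent direct and cross channels can always send a signal that the other receiver does not hear, however strong the cross link is. The closest earlier work, by Shang and Poor [15], points out this obstacle and gives an example in which partial decoding outperforms joint decoding. Cioffi [17] treats general Gaussian multi-user channels in a model whose input ensembles are independent across channel uses. No such restriction is made here.

In this paper we prove an exact converse between the two extremes.

- Theorem 1 gives the capacity region above an explicit sum rate for every non-collinear MISO IC with $a_1a_2\ge1$. At high SNR this threshold is about half of the sum-rate capacity.
- Theorem 2 gives the whole capacity region of every non-collinear MISO IC within a gap of order $1/\mathrm{SNR}$, in place of the constant gap of [8], [9].
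- Theorem 3 gives the exact high-SNR loss of single-beam transmission, and states when the loss is zero.

To our knowledge, Theorem 1 is the first exact capacity result for MISO ICs in a regime where neither SUD nor full decoding is optimal. We do not claim exact optimality below the threshold or when $a_1a_2<1$.

Section II contains the exact result, and Section III treats arbitrary interference. Examples appear in Section IV and concluding remarks in Section V. Two entropy inequalities are proved in the Appendix.

The following notation is used throughout.

- Bold letters denote complex column vectors, $(\cdot)^\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean norm. Logarithms are natural, and $\{i,j\}=\{1,2\}$.
- For random vectors in $\mathbb R^m$, $\langle U,V\rangle=\frac1mE[U^TV]$ and $\|U\|_2^2=\langle U,U\rangle$. All random vectors have finite second moments.
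- $\bar h=\frac2m h$ and $\bar I=\frac2m I$ are the normalized differential entropy and mutual information.
- If $W$ has density $p$, its score is $-\nabla\log p(W)$, and $J(W)=\|\nabla\log p(W)\|_2^2$ is its normalized Fisher information.
- $G$ is a standard Gaussian vector independent of everything else. A random vector is *smooth* if it has the form $U+\sigma G$ with $\sigma>0$.

## II. Two-user MISO IC with rate splitting

The received signals are
$$Y_i=\boldsymbol h_i^\dagger\boldsymbol x_i+\boldsymbol g_j^\dagger\boldsymbol x_j+N_i,\qquad i=1,2,\tag{1}$$
where $N_i$ is circularly symmetric complex Gaussian noise of unit variance and $\boldsymbol x_i$ has average power at most $P_i$. All terminals know the channel vectors. We assume that $\boldsymbol h_i$ and $\boldsymbol g_i$ are linearly independent, and define $\theta_i\in(0,\pi/2]$, $a_i$ and $Z_i$ by
$$\cos\theta_i=\frac{|\boldsymbol g_i^\dagger\boldsymbol h_i|}{\|\boldsymbol g_i\|\|\boldsymbol h_i\|},\qquad a_i=\frac{|\boldsymbol g_i^\dagger\boldsymbol h_i|^2}{\|\boldsymbol h_i\|^4},\qquad Z_i=P_i\|\boldsymbol h_i\|^2\sin^2\theta_i .$$
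Thus $Z_i$ is the SNR of zero-forcing (ZF) beamforming. The capacity region, over all codes and decoders, is denoted by $\mathcal C$.

Let transmitter $i$ send independent unit-power Gaussian signals along a private beam $\boldsymbol v_i$ and a common beam $\boldsymbol w_i$, where $\|\boldsymbol v_i\|^2+\|\boldsymbol w_i\|^2\le P_i$. Write
$$p_i=|\boldsymbol h_i^\dagger\boldsymbol v_i|^2,\quad z_i=|\boldsymbol g_i^\dagger\boldsymbol v_i|,\quad c_i=|\boldsymbol h_i^\dagger\boldsymbol w_i|^2,\quad q_i=|\boldsymbol g_i^\dagger\boldsymbol w_i|^2,$$
$$L_i(x)=\log\Big(1+\frac{p_i+x}{1+z_j^2}\Big).\tag{2}$$
The compact form of the HK region [6], evaluated for these inputs, states that every non-negative rate pair is achievable if, for $i=1,2$,
$$R_i\le L_i(c_i),\tag{3}$$
$$R_1+R_2\le L_i(0)+L_j(c_j+q_i),\tag{4}$$
$$R_1+R_2\le L_1(q_2)+L_2(q_1),\tag{5}$$
$$2R_i+R_j\le L_i(0)+L_i(c_i+q_j)+L_j(q_i).\tag{6}$$
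Let $\mathcal H\subseteq\mathcal C$ be the union of these regions over all feasible beams. No time sharing is used.

### A. Problem reformulation

In [11], the SUD region is found by fixing the interference power and maximizing the signal power. We follow the same plan. However, an arbitrary code has no designated private part, so we must first identify the interference power that is to be fixed.

Consider independent input sequences of length $n$. Subtracting their means changes no mutual information and does not increase the power, so we take the means to be zero. We regard a complex sequence, multiplied by $\sqrt2$, as a vector in $\mathbb R^m$ with $m=2n$. The noise then becomes a standard Gaussian vector.

Let $\tilde{\boldsymbol g}_i$ be a phase rotation of $\boldsymbol g_i$ with $\boldsymbol h_i^\dagger\tilde{\boldsymbol g}_i\ge0$. Let $A_i$, $B_i$ and $W_i$ be the sequences $\boldsymbol h_i^\dagger\boldsymbol x_i$, $\tilde{\boldsymbol g}_i^\dagger\boldsymbol x_i$ and $\boldsymbol g_i^\dagger\boldsymbol x_i+N_j$. Then $Y_i=A_i+W_j$, and $W_i$ is distributed as a rotation of $B_i+G$. By Fano's inequality, it suffices in a converse proof to bound the pairs
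$$R_i=\bar h(Y_i)-\bar h(W_j),\qquad i=1,2.\tag{7}$$
Define
$$S_i=\|A_i\|_2^2,\qquad Q_i=\|B_i\|_2^2,\qquad \rho_i=\langle A_i,B_i\rangle,\qquad H_i=\bar I(B_i;B_i+G).$$

The shortest vector $\boldsymbol x$ with $\boldsymbol h_i^\dagger\boldsymbol x=A$ and $\tilde{\boldsymbol g}_i^\dagger\boldsymbol x=B$ has squared norm $\pi_i(|A|^2,|B|^2,\mathrm{Re}(AB^\dagger))$, where
$$\pi_i(S,Q,\rho)=\frac{\|\boldsymbol g_i\|^2S+\|\boldsymbol h_i\|^2Q-2(\boldsymbol h_i^\dagger\tilde{\boldsymbol g}_i)\rho}{\|\boldsymbol h_i\|^2\|\boldsymbol g_i\|^2\sin^2\theta_i}.\tag{8}$$
Since $\pi_i$ is linear, the power constraint gives $\pi_i(S_i,Q_i,\rho_i)\le P_i$.

We define the *residual interference power* $\zeta_i^2$ by
$$J(W_i)=\frac1{1+\zeta_i^2},\quad\text{or equivalently}\quad \big\|B_i-E[B_i|B_i+G]\big\|_2^2=\frac{\zeta_i^2}{1+\zeta_i^2}.\tag{9}$$
Comparison with the best linear estimate gives $\zeta_i^2\le Q_i$. For a reliably decodable codeword plus a white Gaussian signal, $\zeta_i^2$ is essentially the power of the Gaussian signal. The next two lemmas show that it plays this role for every input.

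*Lemma 1:* Let $W$ be smooth with $J(W)\le1/\omega$, and let $X$ be independent of $W$ with $\|X\|_2^2\le P$. If $P\ge6\omega$, then
$$\bar h(X+W)-\bar h(W)\le\log(1+P/\omega).$$

Appendix A contains the proof. For white Gaussian $X$ the inequality holds for all $P$, by Stam's inequality [18]. For general $X$ a lower bound on $P/\omega$ is needed. Courtade [19] gives a related bound that involves $J(X)$, which is infinite for a codebook. Failures of Gaussian optimality for such entropy differences are studied in [20], [21].

*Lemma 2:* Let $W$ be smooth with $J(W)\le1/\omega$ and $\omega\ge1$. Let $(B,D)$ be independent of $W$ and otherwise arbitrary, with $\|D\|_2\le d$ and $J(B+G)=1/(1+\zeta^2)$. Then, for every $\beta\ge0$,
$$\bar h(\beta B+D+W)-\bar h(W)-\bar I(B;B+G)\le\log\max\Big\{9+\beta^2,\ \max_{0\le z\le\zeta}\frac{1+(d+\beta z)^2/\omega}{1+z^2}\Big\}.$$

Appendix B contains the proof. The left-hand side is the rate of a user minus the entropy that the user adds at the other receiver. Lemma 2 bounds it in terms of the same residual powers that appear in Lemma 1. This allows one choice of beams to meet (3) and (4) simultaneously.

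### B. Optimal beams

We now construct two beams from the second moments of an arbitrary code. The user index is omitted, and $d(\beta)=\|A-\beta B\|_2$.

*Lemma 3:* Let $a>0$ and $0\le z\le\sqrt Q$. There exist feasible beams $\boldsymbol v,\boldsymbol w$ with $|\boldsymbol g^\dagger\boldsymbol v|=z$ and
$$p=\min_{0\le\beta\le a^{-1/2}}\big(d(\beta)+\beta z\big)^2,\qquad p+c=S,\qquad z^2+q\ge Q,\qquad q\ge ac.$$

*Proof:* Let $\beta$ attain the minimum, and put $d=d(\beta)$ and $e=\rho-\beta Q-zd$. Expanding $A=\beta B+(A-\beta B)$ gives
$$S=d^2+2\beta(zd+e)+\beta^2Q.$$
If $d=0$, then $e=0$. Otherwise the derivative of $d(\beta)+\beta z$ is $-e/d$. Hence $e<0$ forces $\beta=0$, and $e>0$ forces $\beta=a^{-1/2}=\|\boldsymbol h\|^2/\boldsymbol h^\dagger\tilde{\boldsymbol g}$.

Let $q=Q-z^2$ if $e\le0$, and $q=Q-z^2+2e/\beta$ if $e>0$. Choose the shortest beams with
$$(\boldsymbol h^\dagger\boldsymbol v,\tilde{\boldsymbol g}^\dagger\boldsymbol v)=(d+\beta z,\,z),\qquad(\boldsymbol h^\dagger\boldsymbol w,\tilde{\boldsymbol g}^\dagger\boldsymbol w)=\sqrt q\,(\beta,\,1).$$
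Then $p+c=S$, $z^2+q\ge Q$ and $c=\beta^2q\le q/a$. It remains to check the total power.

- If $e\le0$, it is $\pi(S,Q,\rho-e)\le\pi(S,Q,\rho)$.
- If $e>0$, it is $\pi(S,Q+2e/\beta,\rho+e)=\pi(S,Q,\rho)$, by (8) and the value of $\beta$.

In both cases it is at most $P$. ■

*Lemma 4:* If $q_1q_2\ge c_1c_2$, then (3) and (4) imply (5) and (6).

*Proof:* Put $\tau_i=1+z_j^2+p_i$, $x_i=c_i/\tau_i$, $u_i=q_i/\tau_j$ and $r_i=R_i-L_i(0)$. Since $u_1u_2\ge x_1x_2$, we may assume by symmetry that $u_1\ge x_1$. From (3) and (4),
$$e^{r_i}\le1+x_i,\qquad e^{r_1+r_2}\le1+x_1+u_2.$$
Therefore
$$\begin{aligned}
e^{r_1+r_2}&\le(1+u_1)(1+u_2),\\
e^{2r_1+r_2}&\le(1+x_1+u_2)(1+u_1),\\
e^{r_1+2r_2}&\le(1+x_2)(1+x_1+u_2)\le(1+x_2+u_1)(1+u_2).
\end{aligned}$$
The last step holds because the difference of the two products is $(u_1-x_1)+(u_1u_2-x_1x_2)$. These three inequalities are (5) and (6). ■

### C. The capacity region above a sum-rate threshold

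For $a_1,a_2>0$, define
$$\Gamma=\max_{i=1,2}\ \log\Big[\Big(9+\frac1{a_i}\Big)\big(1+P_j\|\boldsymbol h_j\|^2+P_i\|\boldsymbol g_i\|^2\big)\Big].\tag{10}$$

*Theorem 1:* Let $a_1,a_2>0$. Every pair in $\mathcal C$ with $R_1+R_2>\Gamma$ satisfies (3) and (4) for some feasible beams with $q_i\ge a_ic_i$, $i=1,2$. If $a_1a_2\ge1$, then
$$\mathcal C\cap\{R_1+R_2>\Gamma\}=\mathcal H\cap\{R_1+R_2>\Gamma\}.\tag{11}$$

*Proof:* The feasible beams form a compact set, so it suffices to prove the first claim for pairs of the form (7). Define
$$\Psi_i=\bar h(Y_i)-\bar h(W_j)-H_i.$$
Since $\bar h(W_i)=\bar h(G)+H_i$,
$$R_1+R_2=\Psi_i+\bar h(Y_j)-\bar h(G)\le\Psi_i+\log(1+S_j+Q_i).\tag{12}$$
By (10), it follows that $\Psi_i>\log(9+1/a_i)$.

For $0\le\beta\le a_i^{-1/2}$, apply Lemma 2 with $B=B_i$, $D=A_i-\beta B_i$, $W=W_j$ and $\omega=1+\zeta_j^2$. The term $9+\beta^2$ is smaller than $e^{\Psi_i}$. Hence
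$$e^{\Psi_i}\le\min_{0\le\beta\le a_i^{-1/2}}\ \max_{0\le z\le\zeta_i}\frac{1+(d(\beta)+\beta z)^2/\omega}{1+z^2}.$$
The objective is continuous, and it is convex in $\beta$. Its derivative in $z$ has the sign of
$$\beta d+(\beta^2-d^2-\omega)z-\beta dz^2,$$
so it is quasi-concave in $z\ge0$. By Sion's minimax theorem [22], the minimum and the maximum can be exchanged. Let $z_i\le\zeta_i$ attain the outer maximum, and take the beams that Lemma 3 gives for $z_i$. Doing this for both users and using $z_j\le\zeta_j$, we obtain
$$\Psi_i\le\log\frac{1+p_i/(1+\zeta_j^2)}{1+z_i^2}\le L_i(0)-\log(1+z_i^2).$$
Substituting this into (12), with $S_j=p_j+c_j$ and $Q_i\le z_i^2+q_i$, gives (4).

Next, $R_j\le\log(1+P_j\|\boldsymbol h_j\|^2)$ and $R_1+R_2>\Gamma$ imply $R_i>\log9$. Lemma 1, with $P=\max\{S_i,6(1+\zeta_j^2)\}$, gives
$$R_i\le\log\max\Big\{7,\ 1+\frac{S_i}{1+\zeta_j^2}\Big\}.$$
The maximum must be the second term. Since $z_j\le\zeta_j$ and $S_i=p_i+c_i$, this gives (3).

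Finally, if $a_1a_2\ge1$, then $q_1q_2\ge c_1c_2$, and (11) follows from Lemma 4. ■

*Corollary 1:* Let $a_1a_2\ge1$. Suppose that some achievable sum rate exceeds $\Gamma$, as is the case if $(1+Z_1)(1+Z_2)>e^\Gamma$. Then the sum-rate capacity is
$$C_{\rm sum}=\max\ \min\big\{L_1(c_1)+L_2(c_2),\ L_1(0)+L_2(c_2+q_1),\ L_2(0)+L_1(c_1+q_2)\big\},\tag{13}$$
where the maximum is over all feasible beams.

*Proof:* By Theorem 1 and Lemma 4, (13) holds with the maximum restricted to $q_i\ge a_ic_i$. If $q_i<a_ic_i$, replace $\boldsymbol w_i$ by $\sqrt{c_i}\,\boldsymbol h_i/\|\boldsymbol h_i\|^2$. This preserves $c_i$, raises $q_i$ to $a_ic_i$, and uses no more power. The restriction can therefore be dropped. ■

To see how much of the boundary (11) covers, let $P_1$ and $P_2$ grow in proportion to $P$. Then $\Gamma=\log P+O(1)$. Each rate is at most $\log P+O(1)$, and ZF achieves $\log P-O(1)$ for both users. Hence, for any fixed weights $\mu_1,\mu_2>0$, a maximizer of $\mu_1R_1+\mu_2R_2$ over $\mathcal C$ has sum rate $2\log P-O(1)$. When $a_1a_2\ge1$, Theorem 1 thus gives every such weighted sum-rate capacity exactly for all large $P$.

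## III. MISO ICs with arbitrary interference

In this section there is no condition on $a_1$ and $a_2$.

### A. The capacity region within a vanishing gap

Let $\mathcal H_0$ be the part of $\mathcal H$ obtained with ZF private beams, that is, with $z_1=z_2=0$. Put $\epsilon_i=1/(\|\boldsymbol g_i\|^2\sin^2\theta_i)$.

*Theorem 2:* For all powers,
$$\mathcal H_0(P_1,P_2)\subseteq\mathcal C(P_1,P_2)\subseteq\mathcal H_0(P_1+\epsilon_1,P_2+\epsilon_2).\tag{14}$$
Consequently, if $(R_1,R_2)\in\mathcal C$, then $((R_1-\gamma)^+,(R_2-\gamma)^+)\in\mathcal H$, where $\gamma=\log(1+\max_i\epsilon_i/P_i)$.

The converse below uses the genie of [7], [8]. The additional observation is that a MISO transmitter can reproduce the genie's noise at the fixed power cost $\epsilon_i$, without disturbing its own receiver.

*Proof:* Consider a pair (7). Let $\sigma_i$ be the time-averaged complex correlation of $A_i$ and $B_i$, so that $\rho_i=\mathrm{Re}\,\sigma_i$. The best estimate of $A_i$ by a complex multiple of $B_i+G$ has error power
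$$p_i=S_i-\frac{|\sigma_i|^2}{1+Q_i}.\tag{15}$$
Therefore
$$\bar h(Y_i)\le H_i+\bar h(Y_i|B_i+G)\le H_i+\bar h(G)+\log(1+p_i+Q_j).$$
Also $\bar h(Y_i)\le\bar h(G)+\log(1+S_i+Q_j)$. The same two estimates apply with $Q_j$ removed if receiver $i$ is given $\boldsymbol x_j$, which cannot decrease $R_i$. Thus
$$\begin{aligned}
R_i&\le\log(1+S_i),&R_i&\le\log(1+S_i+Q_j)-H_j,\\
R_i&\le\log(1+p_i)+H_i,\qquad&R_i&\le\log(1+p_i+Q_j)+H_i-H_j.
\end{aligned}\tag{16}$$
Adding these so that $H_1$ and $H_2$ cancel gives (3)–(6) with $z_i=0$, $c_i=S_i-p_i$ and any $q_i\ge Q_i$.

Now choose the shortest beams with
$$(\boldsymbol h_i^\dagger\boldsymbol v_i,\tilde{\boldsymbol g}_i^\dagger\boldsymbol v_i)=(\sqrt{p_i},\,0),\qquad(\boldsymbol h_i^\dagger\boldsymbol w_i,\tilde{\boldsymbol g}_i^\dagger\boldsymbol w_i)=\frac{(\sigma_i,\ 1+Q_i)}{\sqrt{1+Q_i}}.$$
They realize these parameters with $q_i=1+Q_i$. Their total power is $\pi_i(S_i,Q_i+1,\rho_i)\le P_i+\epsilon_i$, which proves (14).

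Multiplying all beams by $e^{-\gamma/2}$ restores the power constraints and lowers each term $L_i$ by at most $\gamma$. Hence $(R_1-\gamma,R_2-\gamma)$ satisfies (3)–(6). If one coordinate is negative, the claim follows instead from single-user transmission. ■

### B. Optimality of beamforming

We call a code *single-beam* if all symbols of each transmitter are multiples of one vector. The vector may depend on the powers, and the codebooks and decoders are arbitrary. Define
$$\Delta=\log\max\frac{\min\{(p_1+c_1)(p_2+c_2),\ p_1(p_2+c_2+q_1),\ p_2(p_1+c_1+q_2),\ (p_1+q_2)(p_2+q_1)\}}{Z_1Z_2},\tag{17}$$
where the maximum is over feasible beams with $z_1=z_2=0$. This number is non-negative and depends on the powers only through $P_1/P_2$.

*Theorem 3:* Fix the channel vectors, and let $P_1$ and $P_2$ grow in proportion to $P\to\infty$.

1) The sum-rate capacity is $\log(Z_1Z_2)+\Delta+o(1)$.

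2) The largest sum rate of single-beam codes is $\log(Z_1Z_2)+o(1)$.

3) $\Delta>0$ if and only if, for some $i$, there is a vector $\boldsymbol w$ with
$$\|\boldsymbol w\|^2=P_i,\qquad|\boldsymbol h_i^\dagger\boldsymbol w|^2>Z_i,\qquad|\boldsymbol g_i^\dagger\boldsymbol w|^2>Z_j.\tag{18}$$

*Proof:* 1) For fixed beams, maximize $R_1+R_2$ subject to (3)–(6), at first without sign constraints. By linear programming duality, the value is determined by one constraint or by a combination of two.

The combinations that involve (6) are redundant. The sum of the two bounds (6) equals the sum of the three bounds (4), (5). The sum of (6) for $i$ and (3) for $j$ is at least the sum of the two bounds (4), because $L_j(q_i)+L_j(c_j)\ge L_j(0)+L_j(c_j+q_i)$.

The value is therefore the minimum of $L_1(c_1)+L_2(c_2)$ and the bounds (4), (5). When $z_1=z_2=0$, its exponential is the numerator in (17) plus $O(P)$. At the best beams the sum rate is $2\log P+O(1)$, so both rates are positive by (3). The claim now follows from (14).

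2) ZF achieves $\log(Z_1Z_2)$. Conversely, for a single-beam code, (15) becomes $p_i=S_i/(1+Q_i)$. By (16),
$$R_1+R_2\le\log(1+p_i)+\log(1+S_j+Q_i).$$
A sum rate of at least $\log(Z_1Z_2)$ thus requires $p_i$ to be of order $P$, and hence $Q_i=O(1)$. Decomposing $\boldsymbol h_i$ along and orthogonally to $\boldsymbol g_i$ gives
$$\sqrt{S_i}\le\sqrt{Z_i}+\sqrt{Q_i}\,\|\boldsymbol h_i\|/\|\boldsymbol g_i\|.$$
Therefore $R_i\le\log Z_i+o(1)$.

3) Suppose that (18) holds for user $i$. Give this user the common beam $\sqrt f\,\boldsymbol w$, and put all remaining power of both users into ZF private beams. Each of the four products in (17), divided by $Z_1Z_2$, is then one of
$$1-f+f\,\frac{|\boldsymbol h_i^\dagger\boldsymbol w|^2}{Z_i}\qquad\text{and}\qquad(1-f)\Big(1+f\,\frac{|\boldsymbol g_i^\dagger\boldsymbol w|^2}{Z_j}\Big).$$
Both exceed $1$ for small $f>0$.

Suppose instead that (18) fails for both users. Put $f_i=\|\boldsymbol w_i\|^2/P_i$. Then $p_i\le(1-f_i)Z_i$, and each user has $c_i\le f_iZ_i$ or $q_i\le f_iZ_j$.

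- If $c_i\le f_iZ_i$ for both users, the first product is at most $Z_1Z_2$.
- If $q_i\le f_iZ_j$ and $c_j\le f_jZ_j$, then $p_i(p_j+c_j+q_i)\le(1-f_i^2)Z_1Z_2$.
- If $q_i\le f_iZ_j$ for both users, the last product is at most $(1-(f_1-f_2)^2)Z_1Z_2$.

Hence $\Delta=0$. ■

If $a_1a_2\ge1$, then the matched-filter beam of at least one user satisfies (18), since $\prod_ia_iP_i\|\boldsymbol h_i\|^2>Z_1Z_2$. Beamforming is then strictly suboptimal at high SNR, and by [11] so is SUD with Gaussian inputs. Full decoding of the interference cannot reach the sum rate $\Gamma$. The high-SNR sum-rate capacity in Corollary 1 therefore lies outside both previously solved regimes.

## IV. Numerical examples

Both examples are symmetric, with $P_1=P_2=P$.

*Example 1:* Let $\boldsymbol h_i=[1,0]^T$ and $\boldsymbol g_i=[1,1]^T$. Then $a_i=1$, $\epsilon_i=1$ and $\Gamma=\log(10+30P)$. The beams $\boldsymbol v_i=\sqrt{P/3}\,[1,-1]^T$ and $\boldsymbol w_i=\sqrt{P/3}\,[1,0]^T$ achieve the sum rate $\log[(1+P/3)(1+P)]$, which exceeds $\Gamma$ for $P\ge87$. Hence (13) is the exact sum-rate capacity at every SNR above 19.4 dB. At 20 dB, Theorem 2 also determines the rest of the capacity region within 0.015 bit per user.

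*Example 2:* Let $\|\boldsymbol h_i\|=\|\boldsymbol g_i\|=1$ and $\theta_i=\theta$. Every common beam has $c_i+q_i\le(1+\cos\theta)\|\boldsymbol w_i\|^2$. The beam that bisects $\boldsymbol h_i$ and $\tilde{\boldsymbol g}_i$ attains this bound with $c_i=q_i$. Applying the arithmetic-geometric mean inequality to the two middle products in (17) shows that equal powers on these beams are optimal. Thus
$$\Delta=\log\max_{0\le f\le1}(1-f)\Big(1-f+\frac f{1-\cos\theta}\Big)=\begin{cases}-\log\big(4\cos\theta\,(1-\cos\theta)\big),&\theta<\pi/3,\\0,&\theta\ge\pi/3.\end{cases}$$
Beamforming is asymptotically sum-rate optimal exactly when $\theta\ge\pi/3$. Its loss is 0.27 bit at $\theta=\pi/4$ and 1.11 bits at $\theta=\pi/6$, and it is unbounded as $\theta\to0$.

## V. Conclusion

We have studied the two-user MISO IC without restricting the codes or the decoders. Measuring the residual interference of a code by Fisher information allows the code to be compared with two Gaussian beams per transmitter. When $a_1a_2\ge1$, this gives the capacity region exactly above the sum rate $\Gamma$. For all non-collinear channels, two beams are optimal within a gap of order $1/\mathrm{SNR}$, and condition (18) decides whether the second beam improves the high-SNR sum rate. Exact capacity for $a_1a_2<1$, for sum rates below $\Gamma$, and for more than two users is not settled here.

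# Appendix

Symbols introduced in each part of the Appendix are local to that part.

## A. Proof of Lemma 1

We embed the inequality in a family of variational problems, and show that the optimal value is monotone along a path that ends at a problem we can solve. The second-order condition (21) comes from a multiplicative perturbation, as in [23]. It is the local form of the concave-envelope property used in [24].

*1) The variational problem.* We first let $W$ take values in the torus $\mathbb T=(\mathbb R/\ell\mathbb Z)^m$, and reduce all sums modulo $\ell$. De Bruijn's identity and Stam's inequality [18] hold on $\mathbb T$ with their usual proofs:
$$\frac d{du}\bar h(W+\sqrt uG)=J(W+\sqrt uG)\le\frac{J(W)}{1+uJ(W)}\le\frac1u.\tag{19}$$
In particular,
$$\bar h(W+\sqrt uG)-\bar h(W)\le\log(1+uJ(W)).\tag{20}$$

For $\alpha,u,\tau>0$, let $V=W+X+\sqrt uG$ and
$$\Phi=\bar h(V)-\bar h(W)-\alpha J(W)-\|X\|_2^2/\tau .$$
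Let $F(\alpha,u,\tau)$ be the supremum of $\Phi$ over independent $X\in\mathbb R^m$ and $W\in\mathbb T$, where $W$ has a density $p$ with $\sqrt p\in H^1(\mathbb T)$.

The supremum is attained. Indeed, $\bar h(V)\le2\log\ell$, and (20) with $u=1$ gives $-\bar h(W)\le\log(1+J(W))+\text{const}$. Thus $J(W)$ and $\|X\|_2$ are bounded along a maximizing sequence. Along a subsequence, $X$ converges in law, and $\sqrt p$ converges weakly in $H^1$ and strongly in $L^{2+\delta}$ for some $\delta>0$. Then $\bar h(W)$ converges. So does $\bar h(V)$, because the density of $V$ converges uniformly. The two penalties are lower semicontinuous.

The function $F$ is finite and convex in $(\alpha,1/\tau)$, and it is Lipschitz in $\log u$ by (19). Hence it is continuous.

*2) Optimality conditions.* Fix a maximizer, and put $\kappa=u/\alpha$. Let $\xi$ be the score of $W$, so that $b=E[\xi|V]$ is the score of $V$. Translating $X$ shows that $E[X]=0$. Scaling $X$ shows that $\langle b,X\rangle=\|X\|_2^2/\tau$.

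Let $g$ be an infinitely differentiable function with $E[g(W)]=0$. Replace $p$ by $p(1\pm\varepsilon g)$ and average the two values of $\Phi$. The first-order terms cancel, and the coefficient of $\varepsilon^2$ must be non-positive. This gives
$$E[g(W)^2]-E\big[E[g(W)|V]^2\big]\le\alpha E\|\nabla g(W)\|^2.\tag{21}$$
Adding a constant to $g$ changes neither side, so (21) holds for any mean.

Let $T$ be the operator $f\mapsto E[E[f(W)|V]\,|\,W]$ on $L^2(p)$. It is self-adjoint, with $0\preceq T\preceq I$. The joint density of $(W,V)$, relative to the product of the marginals, is bounded and positive. Hence $T$ is compact, and only constants have eigenvalue $1$.

For $f\in L^2(p)$, put $\phi=E[f(W)|V]$ and $g=Tf$. The function $g$ is infinitely differentiable, and Gaussian integration by parts gives $E[\phi G|W]=\sqrt u\,\nabla g(W)$. The variables $g(W)$ and $\sqrt u\,\nabla g(W)^TG$ are therefore mutually orthogonal projections of $\phi$. Bessel's inequality and (21) give
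$$E[\phi^2]-E[g^2]\ge uE\|\nabla g\|^2\ge\kappa\big(E[g^2]-E[E[g|V]^2]\big).\tag{22}$$
The quantities $E[\phi^2]$, $E[g^2]$ and $E[E[g|V]^2]$ are the quadratic forms of $T$, $T^2$ and $T^3$ at $f$. Thus $\psi(T)\succeq0$, where
$$\psi(\lambda)=\lambda(1-\lambda)(1-\kappa\lambda).$$
On zero-mean functions, the eigenvalues of $T$ therefore lie in $\Lambda=[0,\min\{1,1/\kappa\}]$.

Now apply (22) to each coordinate of $\xi$, so that $\phi=b$. The vector $X/\tau$ is orthogonal to both projections used above, and $\langle b,X/\tau\rangle=\|X/\tau\|_2^2$. Including it in Bessel's inequality gives
$$\|X\|_2^2/\tau^2\le\langle\xi,\psi(T)\xi\rangle.$$
Moreover, $E[\xi]=0$, $\langle\xi,\xi\rangle=J(W)$ and $\langle\xi,T\xi\rangle=J(V)$. Hence, for real $c_0,c_1$,
$$\psi(\lambda)\le c_0+c_1\lambda\ \text{ on }\Lambda\quad\Longrightarrow\quad\|X\|_2^2/\tau^2\le c_0J(W)+c_1J(V).\tag{23}$$

*3) Monotonicity.* Call a continuously differentiable path of positive parameters *admissible* if
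$$(\dot\alpha,\dot u,\dot\tau)=(-c_0,c_1,-1),$$
where $(c_0,c_1)$ satisfies the hypothesis of (23) at every point. With a maximizer at a given point held fixed,
$$\dot\Phi=c_0J(W)+c_1J(V)-\|X\|_2^2/\tau^2\ge0.$$
So the lower right Dini derivative of $F$ along the path is non-negative. Since $F$ is continuous, it is non-decreasing along every admissible path.

*4) A terminal bound.* Suppose first that $\tau\le u$. The negative log-density of $W+\sqrt uG$ has Hessian at most $I/u$. Bounding $h(V)$ by the cross-entropy with this density, and using $E[X]=0$, gives
$$\bar h(V)\le\bar h(W+\sqrt uG)+\|X\|_2^2/u.$$
By (20),
$$F\le\sup_{J\ge0}\,[\log(1+uJ)-\alpha J]\le\log\kappa-1+1/\kappa.\tag{24}$$

Next let $\kappa>2$ and $w=\kappa^{-1}(1-\kappa^{-1})$. On $\Lambda$ we have $\psi(\lambda)\le w(1-\kappa\lambda)$. The straight path with velocity $(-w,-w\kappa,-1)$ keeps $\kappa$ fixed and is admissible. If $\tau<\alpha/w$, it reaches $\tau\le u$ while all parameters are positive. Thus (24) holds for all $\tau<\alpha/w$, and by continuity for $\tau=\alpha/w$.

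Finally let $\tau>\alpha/w$. Taking $(c_0,c_1)=(0,1)$ in (23) gives $\|X\|_2^2\le\tau^2/u$ at a maximizer. Evaluating the same pair $(W,X)$ with $\tau$ replaced by $\alpha/w$ gives
$$F(\alpha,u,\tau)\le\log\kappa-1+\frac1\kappa+\frac\tau u\Big(\frac{\tau w}\alpha-1\Big).\tag{25}$$

*5) The path.* Put $\tau_0=P+\omega$ and $y_0=\omega/\tau_0\le1/7$. Define
$$\nu(y)=\log(y/y_0)-2(y-y_0),\qquad\eta(y)=\frac{\nu(y)}{1-y}.$$
Both functions increase from $0$ on $[y_0,1/2]$, and $\nu(1/2)\ge\log(7/2)-5/7>1/2$. Hence $\eta(y_1)=1$ for some $y_1<1/2$. For $y\in(y_0,y_1)$, set
$$\frac{d\tau}{dy}=-\frac\tau{y(1-\eta)},\quad\tau(y_0)=\tau_0,\qquad\alpha=\tau y(1-y),\qquad u=\tau\nu.$$
Then $\kappa=\eta/y$. Using $\tau_0-\tau$ as time, we have $\tau\dot y=y(1-\eta)$, and so
$$\begin{aligned}
\dot u&=(1-2y)(1-\eta)-(1-y)\eta=\psi'(y),\\
-\dot\alpha&=y(1-y)-y(1-2y)(1-\eta)=\psi(y)-y\psi'(y).
\end{aligned}$$
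The line $c_0+c_1\lambda$ is thus the tangent to $\psi$ at $y$. The path is admissible because, on $\Lambda$,
$$\psi(\lambda)-\psi(y)-\psi'(y)(\lambda-y)=(\lambda-y)^2\big[\kappa\lambda-1-\kappa(1-2y)\big]\le0.$$

For $y$ close to $y_1$ we have $y<1/\kappa<1/2$, so (25) applies. As $y\uparrow y_1$,
$$1/\kappa\to y_1,\qquad u/\tau\to1-y_1,\qquad\tau w/\alpha\to1.$$
By monotonicity, at every point of the path,
$$F\le-\log y_1-1+y_1=-\log y_0-2(1-y_0),$$
where the equality is the relation $\nu(y_1)=1-y_1$.

Now fix any independent pair $(W,X)$ and let $y\downarrow y_0$. Since $\bar h(V)\ge\bar h(W+X)$ and $\alpha\to\omega(1-y_0)$,
$$\bar h(W+X)-\bar h(W)\le-\log y_0-2(1-y_0)+\omega(1-y_0)J(W)+\|X\|_2^2/\tau_0.$$
If $J(W)\le1/\omega$ and $\|X\|_2^2\le P$, each of the last two terms is at most $1-y_0$. The right-hand side is then at most $-\log y_0=\log(1+P/\omega)$.

*6) Return to $\mathbb R^m$.* Reduction modulo $\ell$ does not increase Fisher information, since the new score is a conditional expectation of the old one. It changes the entropy of a vector by at most the entropy of the index of its cell in the tiling by translates of $[-\ell/2,\ell/2)^m$. For a vector with finite second moment, this entropy tends to $0$ as $\ell\to\infty$. Applying the torus inequality and letting $\ell\to\infty$ proves the lemma. ■

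## B. Proof of Lemma 2

The converses in [3]–[5] use a genie whose noise is correlated with the receiver noise. Here that device would change the noise level at which the Fisher information of the interference is measured. We use an independent genie instead, and deform the transmitted signal as the genie is turned on.

*Lemma 5:* Let $W$ be smooth with $J(W)\le1$, and let $(B,D)$ be independent of $W$ with $\|D\|_2\le1$. Let $r_0>s_0>0$ with $r_0s_0\ge8$, and define $k>0$ by $1+k^2=(1+r_0^2)/(1+r_0s_0)$. Then
$$\bar h\big((r_0-s_0)B+s_0D+W\big)-\bar h(W)-\bar I(B;kB+G)\le\log(1+r_0s_0).$$

*Proof:* Put $C=r_0+1/r_0$. For $0\le t\le k^2$ we have $C^2/(1+t)\ge1+r_0s_0\ge9$. Let $r=r(t)$ be the larger root of
$$r+(1+t)/r=C,$$
so that $r(0)=r_0$. The number $x=r^2/(1+t)$ exceeds $1$ and satisfies $x+2+1/x=C^2/(1+t)\ge9$. Hence $x>6$. Set
$$s=s_0+\frac1{r_0}-\frac1r,\qquad\lambda=\frac1{r^2-1-t}>0.$$
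Then $\dot r=-\lambda r$ and $\dot s=-\lambda/r$. Define
$$Y_t=(r-s)B+sD+W,\qquad U_t=\sqrt tB+G,\qquad\mathcal E(t)=\bar h(Y_t|U_t)+\bar I(B;U_t).$$

Let $\xi$ be the score of $W$. For a vector $M$, write $\hat M=E[M|Y_t,U_t]$ and $\tilde M=M-\hat M$. The score of $(Y_t,U_t)$ is $(\hat\xi,\hat G)$, and $\mathcal E(t)$ differs from $\frac2mh(Y_t,U_t)$ by a constant.

The pair $(Y_t,U_t)$ is the output of a linear channel with non-degenerate Gaussian noise. For such a channel, the output entropy is continuous in the channel matrix, and its derivative is the expected inner product of the output score with the output velocity. This is the gradient formula of [25] in score form. For $t>0$ it gives
$$\mathcal E'(t)=2\langle\hat\xi,(\dot r-\dot s)B+\dot sD\rangle+\langle\hat G,B\rangle/\sqrt t.$$
Both $\xi$ and $G$ are orthogonal to $B$ and $D$. Hence $\langle\hat\xi,B\rangle=-\langle\tilde\xi,\tilde B\rangle$, and likewise for the other two products. Also $\tilde G=-\sqrt t\tilde B$. Therefore
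$$\frac{\mathcal E'(t)}\lambda=(r^2-1-t)\|\tilde B\|_2^2+2\Big(r-\frac1r\Big)\langle\tilde\xi,\tilde B\rangle+\frac2r\langle\tilde\xi,\tilde D\rangle.$$

Let $M=D-r\xi-\sqrt tG$, so that $\tilde M=\tilde D-r\tilde\xi+t\tilde B$. With $e=\tilde D-\tilde B$ and $f=\tilde\xi+r\tilde B$, expanding both sides verifies the identity
$$(1+r^2+t)\frac{\mathcal E'(t)}\lambda+\|\tilde M\|_2^2=\|e\|_2^2+r^2\|f\|_2^2+\frac{2(1+t)}r\langle e,f\rangle.$$
The right-hand side is non-negative because $1+t\le r^2$. The three summands of $M$ are orthogonal, so $\|\tilde M\|_2^2\le\|M\|_2^2\le1+r^2+t$. Thus $\mathcal E'(t)\ge-\lambda=\dot r/r$, and
$$\mathcal E(0)\le\mathcal E(k^2)+\log\frac{r_0}{r(k^2)}.\tag{26}$$

Now take $t=k^2$. Since $s_0+1/r_0=C/(1+k^2)$, we have $s=r/(1+k^2)$ and $r-s=k^2s$. Consequently
$$Y_t-ksU_t=W+s(D-kG).$$
The vector $s(D-kG)$ is independent of $W$ and has power at most $s^2(1+k^2)=x$. Since $x>6$, Lemma 1 gives
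$$\mathcal E(k^2)\le\bar h(W)+\log(1+x)+\bar I(B;kB+G).$$
Finally, $(1+x)r_0/r=Cr_0/(1+k^2)=1+r_0s_0$. Substitution into (26) completes the proof. ■

We now prove Lemma 2. Let
$$\varphi(z)=\frac{1+(d+\beta z)^2/\omega}{1+z^2}.$$
The maximum of $\varphi$ on $[0,\zeta]$ is continuous and unbounded in $d$. If it is below $9+\beta^2$, increase $d$ until equality holds. This preserves the hypotheses and does not change the bound to be proved. We may therefore assume that $\max\varphi\ge9+\beta^2$. By the Cauchy-Schwarz inequality and $\omega\ge1$, we have $\varphi\le1+d^2/\omega+\beta^2$. Hence $d^2\ge8\omega$.

If $\zeta=0$, then $B$ is constant by (9). In that case, and also when $\beta=0$, Lemma 1 gives the bound $\log\varphi(0)$.

Otherwise $\varphi'(0)>0$, so a maximizer $z$ of $\varphi$ on $[0,\zeta]$ is positive. Apply Lemma 5 to $W/\sqrt\omega$, $B/z$ and $D/d$, with $s_0=d/\sqrt\omega$ and $r_0=(d+\beta z)/\sqrt\omega$. Since $r_0s_0\ge8$,
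$$\bar h(\beta B+D+W)-\bar h(W)\le\bar I\Big(B;\frac kzB+G\Big)+\log\frac{1+r_0^2}{1+k^2}.\tag{27}$$
Direct differentiation gives
$$\frac{z\varphi'(z)}{2\varphi(z)}=\frac{k^2}{1+k^2}-\frac{z^2}{1+z^2}.$$
Therefore either $k=z$, or $k>z$ and $z=\zeta$. In both cases,
$$\bar I\Big(B;\frac kzB+G\Big)-\bar I(B;B+G)\le\log\frac{1+k^2}{1+z^2}.\tag{28}$$
This is trivial if $k=z$. In the second case, the stronger observation is equivalent to $B+G$ together with a second observation of $B$, with power gain $k^2/z^2-1$ and independent unit noise. Given $B+G$, the error power of $B$ is $z^2/(1+z^2)$ by (9). The second observation thus adds at most
$$\log\Big(1+\Big(\frac{k^2}{z^2}-1\Big)\frac{z^2}{1+z^2}\Big)=\log\frac{1+k^2}{1+z^2}.$$
Adding (27) and (28) gives the bound $\log\varphi(z)$. ■

## References

[1] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

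[2] H. Sato, "The capacity of the Gaussian interference channel under strong interference," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[3] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han-Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[7] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

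[8] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," in *Proc. IEEE ISIT*, 2007.

[9] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[10] C. Nair, L. Xia, and M. Yazdanpanah, "Sub-optimality of Han-Kobayashi achievable region for interference channels," in *Proc. IEEE ISIT*, 2015.

[11] X. Shang, B. Chen, and H. V. Poor, "Multi-user MISO interference channels with single-user detection: Optimality of beamforming and the achievable rate region," arXiv:0907.0505, 2009.

[12] V. S. Annapureddy and V. V. Veeravalli, "Capacity of MISO and SIMO interference channels," conference paper, 2010.

[13] X. Shang and H. V. Poor, "Noisy-interference sum-rate capacity for vector Gaussian interference channels," arXiv:1108.0870, 2011.

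[14] X. Shang, B. Chen, G. Kramer, and H. V. Poor, "Capacity regions and sum-rate capacities of vector Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[15] X. Shang and H. V. Poor, "Capacity region of vector Gaussian interference channels with generally strong interference," arXiv:1108.1136, 2011.

[16] S. Vishwanath and S. A. Jafar, "On the capacity of vector Gaussian interference channels," in *Proc. IEEE ITW*, 2004.

[17] J. M. Cioffi, "The Gaussian multiuser channel capacity region," arXiv:2609.17212, 2026.

[18] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, vol. 2, 1959.

[19] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[20] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[21] J. Liu, "Stability of the Gaussian stationary point in the Han-Kobayashi region for Z-interference channel," arXiv preprint, 2022.

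[22] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, 1958.

[23] A. A. Gohari and V. Anantharam, "Evaluation of Marton's inner bound for the general broadcast channel," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[24] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[25] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.
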